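# The Gindikin–Karpelevich Formula and Langlands–Shahidi $L$-functions for Arbitrary Covers of Reductive Groups

Claude

*Autonomous unpublished manuscript*

## Notations and Terminology

$F$: a number field, with adele ring $\mathbb A$ and absolute Galois group $\Gamma$.

$G$: a connected reductive group over $F$, not assumed split or quasi-split.

"cover": a topological central extension $1\to\mu\to\overline G\to G(\mathbb A)\to 1$ with $\mu\subset\mathbb C^\times$ finite, together with a splitting over $G(F)$. This is the setting of [MW95]. Preimages of subgroups carry a bar, and $\overline G_v$ is the preimage of $G(F_v)$. A representation is *genuine* if $\mu$ acts through its inclusion in $\mathbb C^\times$. Enlarging $\mu$ by push-out does not change the genuine representations.

Two facts are used throughout. A cover splits uniquely over local and adelic unipotent groups, compatibly with conjugation [MW95, App. I]. If two subgroups of $G(\mathbb A)$ commute, the commutator of their lifts is a bimultiplicative $\mu$-valued pairing, so it is trivial when one of the groups is perfect or divisible.

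## Summary

Gao expressed the constant terms of Eisenstein series on Brylinski–Deligne (BD) covers of split groups in terms of Langlands–Shahidi $L$-functions, and later continued each of these $L$-functions meromorphically. We prove both results for every cover of every connected reductive group over a number field, and for every parabolic subgroup. For odd unitary groups the Satake parameter involves a sign depending on the degree of the cover, and we show that class field theory forces this sign. As an illustration we locate the poles of the Eisenstein series on all covers of the quasi-split $\mathrm{SU}_3$.

## 1. Introduction

Langlands [La71] found that the constant term of a cuspidal Eisenstein series is governed by the adjoint action of the $L$-group of a Levi subgroup, and deduced the meromorphic continuation of the resulting Euler products. The spectral theory behind his argument holds for all covers [MW95]. Our aim is to identify the $L$-functions, and to continue them, in the same generality.

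### 1.1 Covering groups and $L$-functions

Let $G$ be split and let $\overline G$ come from a $\mathbf K_2$-extension of Brylinski–Deligne [BD01]. Gao [Ga14, Thm. 5.2.4] wrote the intertwining operator for a maximal parabolic as a product of ratios of partial $L$-functions attached to Weissman's $L$-group [We18]. This shows that the product is meromorphic. He left open the continuation of the individual factors [Ga14, Rem. 5.2.6] and the extension to quasi-split groups [Ga14, Ch. 6, Problem 1]. He settled the first question for split groups in [Ga18].

For non-split groups the earlier results known to us are local. McNamara [Mc16, Thm. 12.1] computed the Gindikin–Karpelevich (GK) integral for $n$-fold covers of unramified groups when $q\equiv1\pmod{2n}$, in terms of a chosen lift of the cocharacter lattice. For $\mathrm{SU}_3$ he found a sign depending on a parity. Li [Li12, Li14] developed harmonic analysis on a wide class of covers.

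### 1.2 Main results

Let $P=MU$ be an $F$-parabolic subgroup, with opposite $MU^-$. In §2 we attach to any cover an $L$-group ${}^LM$ and decompose its adjoint action on the dual nilradical as $\bigoplus_{\nu\in\Sigma_P}r_\nu$. Here $\Sigma_P$ is a finite set of linear forms on $\mathfrak a_M^*=X^*(M)_F\otimes\mathbb R$.

Let $\pi$ be an irreducible unitary genuine cuspidal representation of $\overline M$. Realize the normalized induced representation $I(\lambda,\pi)$, $\lambda\in\mathfrak a^*_{M,\mathbb C}$, on $\pi$-valued functions. For a second parabolic $P_1=MU_1$ put $V=U_1\cap U^-$ and
$$(J_{P_1|P}f)(g)=\int_{V(\mathbb A)}f(ug)\,du .$$
The constant term of the Eisenstein series of $f$ along an associate parabolic $P'=M'U'$ is the sum of the terms $(J_{w^{-1}P'w|P}f)(w^{-1}g)$, evaluated at $1\in\overline M$. The sum is over the Weyl elements $w$ carrying $M$ to $M'$, taken modulo those of $M$ [MW95, II.1.7]. Since $J_{P_1|P}$ commutes with right translation, it suffices to compute it at $g=1$.

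**Main Theorem.** *Let $G$, $\overline G$, $P$ and $\pi$ be arbitrary as above. Then $\pi$ has a Satake class in ${}^LM$ at almost every place, and the following hold for every sufficiently large finite set $S$ of places.*

*(A) If $f\in I(\lambda,\pi)$ is unramified outside $S$ and $\operatorname{Re}\lambda$ is sufficiently dominant, then*
$$(J_{P_1|P}f)(1)=\prod_{\nu\in\Sigma_P\cap-\Sigma_{P_1}}\frac{L^S(\nu(\lambda),\pi,r_\nu)}{L^S(1+\nu(\lambda),\pi,r_\nu)}\int_{V(F_S)}f(u)\,du .$$

*(B) Each $L^S(s,\pi,r_\nu)$ converges absolutely for $\operatorname{Re}s\gg0$ and extends meromorphically to $\mathbb C$.*

For BD covers of split groups these are Gao's $L$-functions. The theorem also includes outer forms, groups that are not quasi-split, and covers that do not come from a $\mathbf K_2$-extension of $G$. Nothing is assumed about the roots of unity in $F$, and $\pi$ is not assumed generic.

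Part (A) rests on the GK formula of §3, where we follow Gao's idea of working with the canonical elements $h_\alpha(\varpi^{n_\alpha})$. For (B) we use the induction of Langlands and Shahidi [La71, Sh88, Sh90], with auxiliary groups given by centralizers in the dual group, as in Arthur [Ar99]. These auxiliary groups need not embed in $G$. The main work is to construct the right inner form with the right cover, and to transport $\pi$ to it.

## 2. Covers and their $L$-groups

### 2.1 Covers of simple groups

**Proposition 2.1.** *Let $H$ be absolutely simple, simply connected and isotropic over a number field $F'$. Let $Q$ be the Weyl-invariant quadratic form with value $1$ on short coroots. For any cover $\overline H$ there are an integer $n$ with $\mu_n\subset F'$ and an embedding $\epsilon:\mu_n\to\mathbb C^\times$ with the following property. After enlarging $\mu$, the cover $\overline H$ is the push-out by $\epsilon$ of the $n$-fold BD cover attached to $Q$, compatibly with the rational splittings.*

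*Proof.* The extensions of $H(\mathbb A_{F'})$ by the circle which split over $H(F')$ form the metaplectic kernel. Its order is at most the number $N$ of roots of unity in $F'$ [PR83, PR96]. The class of the $N$-fold BD cover has order $N$, since this already holds at a finite place where $H$ splits [Mo68, Ma69]. So this class is a generator. Its multiples are the classes of the $n$-fold covers, $n\mid N$, pushed out by embeddings.

This gives the required isomorphism for the extensions by the circle. It descends to a finite $\mu$ because $H(\mathbb A_{F'})$ is topologically perfect. It respects the splittings because $H(F')$ is perfect [Gi09]. ∎

The integer $n$ is the order of the class of $\overline H$, so it is unique and divides $|\mu|$.

### 2.2 The adjoint $L$-group

The simply connected cover $G^{sc}$ of the derived group is a product of groups $\mathrm{Res}_{F'/F}H$. The anisotropic factors lie in every Levi subgroup and contribute nothing to $U$. Let $\Phi\supset\Delta$ be the absolute roots and simple roots of the *isotropic* factors, with Weyl group $W$ and the usual $*$-action of $\Gamma$.

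Pull $\overline G$ back to the factor containing $\alpha\in\Phi$, take $n$ and $Q$ from Proposition 2.1, and put
$$n_\alpha=n/\gcd(n,Q(\alpha^\vee)),\qquad\tilde\alpha=n_\alpha\alpha^\vee .$$
Let $d_H\in\{1,2,3\}$ be the largest value of $Q$ on coroots. There are two cases.

- **Type I:** $d_H\mid n$. Then $\tilde\alpha=n\alpha^\vee/Q(\alpha^\vee)$ depends linearly on $\alpha$.
- **Type II:** $d_H\nmid n$. Then $\tilde\alpha=n\alpha^\vee$ for all $\alpha$. Here $H$ is not simply laced, so it is an inner form of a split group.

In both cases the $\tilde\alpha$ form a root system with Weyl group $W$. If $Y$ is the lattice they span, then $n_\alpha\mid\langle\alpha,y\rangle$ for all $y\in Y$.

Let $\widehat G$ be the pinned adjoint complex group with this root system and maximal torus $\widehat T=\mathrm{Hom}(Y,\mathbb C^\times)$. Put ${}^LG=\widehat G\rtimes\Gamma$, and let ${}^LM=\widehat M\rtimes\Gamma$ be the Levi subgroup corresponding to $M$. For a BD cover of a quasi-split group, ${}^LG$ is Weissman's $L$-group modulo the centre of the dual group. Indeed, $n_\alpha$ is the order of the cover over a root $\mathrm{SL}_2$ at a split place. All adjoint representations factor through this quotient.

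The *weight* of a root $\alpha$ in $U$ is the linear form $\lambda\mapsto\langle\lambda,\tilde\alpha\rangle$ on $\mathfrak a_M^*$. Let $\Sigma_P$ be the set of weights. Let $r_\nu$ be the representation of ${}^LM$ on the sum of the root spaces $\widehat{\mathfrak g}_{\tilde\alpha}$ of weight $\nu$.

Suppose $P$ is maximal. The simple roots $\beta$ outside $M$ form one $\Gamma$-orbit, so we can choose $\omega\in\mathfrak a_M^*$ with $\langle\omega,\tilde\beta\rangle=1$ for all of them. The weights are then distinguished by the *level* $\ell(\alpha)=\langle\omega,\tilde\alpha\rangle\in\{1,2,\dots\}$, and we write $r_i$ for the representation of level $i$.

## 3. The Gindikin–Karpelevich formula and local $L$-functions

Choose a finite set $S_0$ containing the archimedean places and those dividing $2|\mu|$. We require that $G$, $P$, $M$ have reductive, parabolic and Levi models outside $S_0$, and that the cover splits over $\prod_{v\notin S_0}G(\mathcal O_v)$. Fix such a splitting.

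In this section $v\notin S_0$ and $k=F_v$, with uniformizer $\varpi$, residue characteristic $p$, residue cardinality $q$ and Frobenius $\sigma$. Write $k_d$ for the unramified extension of degree $d$. We identify groups with their $k$-points.

Let $K=G(\mathcal O_v)$, and let $B\subset P$ and $T\subset B\cap M$ be a Borel subgroup and a maximal torus over $\mathcal O_v$. Put $K_M=K\cap M$ and $K_T=K\cap T$. Measures on unipotent groups give volume $1$ to the intersection with $K$. A pro-$p$ subgroup has a unique lift to the cover, so the lifts of $K$ and of unipotent groups agree.

### 3.1 Canonical elements of the covering torus

Let $O$ be a $\sigma$-orbit in $\Phi$ and let $\alpha\in O$. Call $O$ *multipliable* if $\alpha+\sigma^e\alpha$ is a root for some $e$. In that case one can take $e=|O|/2$, and the orbit $O^*$ of $\alpha+\sigma^e\alpha$, which has size $e$, is called *divisible*. These two kinds occur only in components of type $A_{2r}$. All other orbits are *ordinary*. If $O$ is not multipliable, put $O^*=O$. In all cases put
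$$y_O=\sum_{\alpha\in O}\tilde\alpha=y_{O^*}\in Y^\sigma .$$

A non-multipliable orbit of size $d$ gives an integral homomorphism $\mathrm{SL}_2(k_d)\to G$. Let $e_\pm(b)$ be the lifts of the images of the upper and lower elementary matrices, and put
$$w_O(b)=e_+(b)e_-(-b^{-1})e_+(b),\qquad h_O(b)=w_O(b)w_O(1)^{-1}.$$
Then $h_O(b)h_O(b')=c_O(b,b')h_O(bb')$. By [Mo68] and because $p\nmid|\mu|$, the cocycle $c_O$ is a character $\theta_O$ of the residue field composed with the tame symbol. We normalize it so that $c_O(u,\varpi)=\theta_O(u)$ for units $u$. For $t\in T$ we have $t\,w_O(b)\,t^{-1}=w_O(\alpha(t)b)$. Hence
$$w_O(bb')w_O(b')^{-1}=c_O(b',b)\,h_O(b),\qquad t\,h_O(b)\,t^{-1}=c_O(\alpha(t),b)\,h_O(b).\tag{3.1}$$

**Lemma 3.1.** *The character $\theta_O$ has order $n_\alpha$.*

*Proof.* After replacing $k$ by a completion of $F'$, we may assume $G=H$. If $d=1$, then $c_O=\epsilon\circ(\ ,\ )_n^{Q(\alpha^\vee)}$ by [BD01, §11], and the claim follows.

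If $d>1$, then $H$ is simply laced. The $\sigma$-fixed roots span the $\sigma$-fixed subspace, because the highest root is fixed and $W^\sigma$ acts irreducibly on that subspace. So some fixed root $\gamma$ has $\langle\alpha,\gamma^\vee\rangle=1$. Computing the commutator of $h_O(u)$ and $h_\gamma(\varpi)$ by (3.1) in both ways gives $\theta_O(u)=\theta_\gamma(N_{k_d/k}u)$. The norm is surjective on units, so $\theta_O$ has order $n$. ∎

For any orbit $O$ define
$$z_O=h_{O^*}(\varpi^{n_\alpha}),$$
which lies over $y_O(\varpi)$. By (3.1) and Lemma 3.1,
$$w_{O^*}(\varpi^{ln_\alpha}b)=z_O^{\,l}\,w_{O^*}(b)\qquad\text{for all }b\text{ and all }l\in\mathbb Z.\tag{3.2}$$
So $z_O$ does not depend on the parametrization of the root groups. In particular it is central in $\overline T$, and a representative of $w\in W^\sigma$ conjugates it to $z_{wO}$.

**Lemma 3.2.** *There are $W^\sigma$-equivariant homomorphisms $z:Y^\sigma\to Z(\overline T)$ and $\mathrm{sgn}:Y^\sigma\to\{\pm1\}$ such that, for every orbit $O$,*
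$$z(y_O)=z_O,\qquad\mathrm{sgn}(y_O)=\begin{cases}1&O\text{ ordinary},\\(-1)^{n_\alpha-1}&\text{otherwise}.\end{cases}$$

*Proof.* Define both maps by these formulas on the basis $\{y_O:O\subset\Delta\}$. The group $W^\sigma$ is generated by the reflections
$$y\mapsto y-\frac{\langle\gamma,y\rangle}{n_\gamma}\,y_O\qquad(O\subset\Delta,\ \gamma\in O^*),$$
which are represented by $w=w_{O^*}(1)$. If $\bar t$ lies over $y(\varpi)$, then (3.2) gives
$$w\,\bar t\,w^{-1}=\bar t\;w_{O^*}(\varpi^{-\langle\gamma,y\rangle})\,w^{-1}=\bar t\;z_O^{-\langle\gamma,y\rangle/n_\gamma}.$$
So $z$ is equivariant. If $O$ is multipliable, then $\langle\gamma,y\rangle/n_\gamma=2\langle\alpha,y\rangle/n_\alpha$ is even, so $\mathrm{sgn}$ is invariant. Finally, every orbit is $W^\sigma$-conjugate to $O$ or $O^*$ for some $O\subset\Delta$. ∎

### 3.2 Unramified representations and Satake classes

Let $\tau$ be an irreducible genuine representation of $\overline T$ which is unramified, meaning that it has a nonzero $K_T$-fixed vector. It is finite dimensional, and $z_O$ acts on it by a scalar $x_O$. Changing $\varpi$ multiplies $z_O$ by a central element of $\overline T$ lying in $K_T$, so $x_O$ is independent of $\varpi$.

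Let $t_\tau\in\widehat T$ be any extension to $Y$ of the character
$$y\mapsto\mathrm{sgn}(y)\,\tau(z(y)),\qquad y\in Y^\sigma .$$
The $\widehat T$-conjugacy class of $t_\tau\rtimes\sigma$ does not depend on the extension. For split $G$ this is the parameter of [Ga14, Prop. 4.4.2].

The pinned automorphism $\sigma^{|O|}$ acts on $\widehat{\mathfrak g}_{\tilde\alpha}$ by $-1$ if $O$ is divisible, and by $+1$ otherwise [KS99, §1.3]. Therefore
$$\det\Big(1-X\,\mathrm{Ad}(t_\tau\rtimes\sigma)\ \Big|\ \bigoplus_{\alpha\in O}\widehat{\mathfrak g}_{\tilde\alpha}\Big)=1-a_OX^{|O|},\qquad a_O=\begin{cases}x_O&O\text{ ordinary},\\(-1)^{n_\alpha-1}x_O&O\text{ multipliable},\\(-1)^{n_\alpha}x_O&O\text{ divisible}.\end{cases}\tag{3.3}$$

**Lemma 3.3.** *An irreducible genuine representation $\pi_v$ of $\overline M_v$ with a nonzero $K_M$-fixed vector embeds in $\mathrm{Ind}_{B\cap M}^M\tau$ for some unramified $\tau$. The $\widehat M$-conjugacy class of $t_\tau\rtimes\sigma$ is the same for all $\tau$ such that $\pi_v$ is a subquotient of $\mathrm{Ind}\,\tau$.*

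We call this class the *Satake class* of $\pi_v$.

*Proof.* The supercuspidal support exists and is unique for covers [BJ13]. So $\pi_v$ embeds in a representation induced from a supercuspidal $\rho$ of a standard Levi subgroup $\overline L$, and $\rho$ has a $K_L$-fixed vector.

Suppose $L\ne T$, and let $N$ be the unipotent radical of $B\cap L$. Take a bi-$K_L$-invariant matrix coefficient $\phi$ of $\rho$ with $\phi(1)\neq0$. Only finitely many dominant $y$ in the coroot lattice have $\phi\ne0$ over $y(\varpi)$. Choose a maximal one and a lift $\bar t$ of $t=y(\varpi)$. By [BT72, 4.4.4], $Nt$ meets only Cartan cells of index $\ge y$, and it meets $K_LtK_L$ in $(N\cap K)t$. Hence $\int_N\phi(u\bar t)\,du=\phi(\bar t)\ne0$, which contradicts supercuspidality.

Thus $L=T$. The second assertion follows from uniqueness of the support and Lemma 3.2, since $\sigma$-fixed Weyl elements have $\sigma$-fixed representatives in $\widehat M$ [Bo79, §6]. ∎

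### 3.3 The rank one formula

**Proposition 3.4.** *Let $B'\supset T$ be a Borel subgroup over $k$, and let $O$ be an orbit of $B'$-simple roots. Let $N^-$ be the unipotent group with roots $-O\cup-O^*$. If $f\in\mathrm{Ind}_{B'}^G\tau$ is $K$-fixed and $|x_O|<1$, then*
$$\int_{N^-}f(u)\,du=\prod_{O'\in\{O,O^*\}}\frac{1-a_{O'}q^{-|O'|}}{1-a_{O'}}\cdot f(1).$$

*Proof.* Replace $k$ by $k_{|O^*|}$ and $q$ by $q^{|O^*|}$. Write $n,x$ for $n_\alpha,x_O$, write $h,w,\theta$ for the objects attached to $O^*$, and put $\xi=f(1)$. We have
$$e_-(b)=e_+(b^{-1})\,w(-b^{-1})\,e_+(b^{-1}).\tag{3.4}$$

*The case of $\mathrm{SL}_2$.* Let $O$ be ordinary. If $-b^{-1}=\varpi^mu$ with $m\ge1$ and $u$ a unit, then (3.1) and (3.4) give $f(e_-(b))=\theta(u)^mq^{-m}\tau(h(\varpi^m))\xi$. Only the terms with $n\mid m$ survive integration over $u$. The integral is therefore $\xi$ times
$$1+(1-q^{-1})\sum_{l\ge1}x^l=\frac{1-q^{-1}x}{1-x}.$$

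*The case of $\mathrm{SU}_3$.* Let $O$ be multipliable, and pull back to the special unitary group of the antidiagonal hermitian form on $k_2^3$. Its upper and lower unipotent groups $N^\pm$ have coordinates $(b,y)$ with $b\bar b+y+\bar y=0$, where $y$ is the corner entry. Let $N^\pm_m$ be the subgroups defined by $\operatorname{val}y\ge m$. The corner entry of $e_-(b)$ is $\iota b$, for a fixed unit $\iota$ of trace zero. The root $\gamma\in O^*$ sends $\mathrm{diag}(a,\bar a/a,\bar a^{-1})$ to $a\bar a$.

For $m\ge1$ let $C_m\subset N^-$ be the shell $\operatorname{val}y=-m$. Its volume is $q^{2m}(q^{-1}-q^{-2})$ for $m$ odd and $q^{2m}(1-q^{-3})$ for $m$ even. Each $u\in C_m$ lies in $\zeta(u)N^+h(\varpi^m)K$ for some $\zeta(u)\in\mu$. Thus
$$I_m:=\int_{C_m}f(u)\,du=q^{-2m}\Big(\int_{C_m}\zeta(u)\,du\Big)\tau(h(\varpi^m))\xi .$$
The vector $I_m$ is fixed by the integral points $t_0$ of the torus, because they normalize $C_m$. By (3.1) they act on $\tau(h(\varpi^m))\xi$ through $\theta(\gamma(t_0))^m$. The norm is surjective on units, so $I_m=0$ unless $n\mid m$.

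Now let $m=ln$. Then $h(\varpi^m)$ is central in $\overline T$ and acts by $x^l$.

Suppose $m$ is odd. Write $u=(b,y)$ as $u'e_-(b')$ with $u'=(b,-b\bar b/2)$. Since $\operatorname{val}(b\bar b)$ is even, we have $u'\in N^-_{1-m}$ and $\operatorname{val}b'=-m$. By (3.2) and (3.4),
$$u\in u'\,e_+(b'^{-1})\,h(\varpi^m)K .$$
Let $T_1$ be the maximal pro-$p$ subgroup of the torus. Both $u'$ and $e_+(b'^{-1})$ lie in $N^+_mT_1N^-_{1-m}$. This is a conjugate of the pro-$p$ Iwahori subgroup $N_1^+T_1N_0^-$, so it lifts uniquely, and $u'e_+(b'^{-1})\in N^+T_1N^-_{1-m}$ holds in the cover. Conjugation by $h(\varpi^m)^{-1}$ takes $T_1N^-_{1-m}$ into $K$. Hence $\zeta(u)=1$ and
$$I_m=(q^{-1}-q^{-2})\,x^l\xi .$$

Suppose $m=2j$ is even. Write $u=h(\varpi^j)u_0h(\varpi^j)^{-1}$, where $u_0\in N_0^-$ has a unit corner entry $y_0$. Inside $K$ we have $u_0\in N_0^+\,t_0\,w(1)\,N_0^+$ with $\gamma(t_0)=N_{k_2/k}(\iota/y_0)$. Conjugating and applying (3.1) gives
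$$u\in\theta(\gamma(t_0))^{-j}\,N^+\,t_0\,w(\varpi^m)K,\qquad\text{so}\qquad\zeta(u)=\theta\big(N_{k_2/k}(y_0/\iota)\big)^j .$$
If $l$ is even, then $\theta^j=1$ and $I_m=(1-q^{-3})x^l\xi$.

If $l$ is odd, then $n$ is even and $\theta^j\circ N_{k_2/k}$ is the quadratic character of $\mathbb F_{q^2}^\times$. We sum it over the nontrivial points of $N^-(\mathbb F_q)$. The $q-1$ nonzero $y_0$ of trace zero each occur once and each contribute $1$. Every other nonzero $y_0$ occurs $q+1$ times, and the character sums to $-(q-1)$ over these values. The total is $(q-1)-(q+1)(q-1)=-q(q-1)$. Each point accounts for volume $q^{2m-3}$ in $C_m$, so
$$I_m=-(q^{-1}-q^{-2})\,x^l\xi .$$

Put $\varepsilon=(-1)^{n-1}$. For either parity of $n$, the integral is $\xi$ times
$$1+\frac{\varepsilon(q^{-1}-q^{-2})x+(1-q^{-3})x^2}{1-x^2}=\frac{1-\varepsilon q^{-2}x}{1-\varepsilon x}\cdot\frac{1+\varepsilon q^{-1}x}{1+\varepsilon x}.$$
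Since $a_O=\varepsilon x$ and $a_{O^*}=-\varepsilon x$, this is the assertion. ∎

**Remark 3.5.** For $q\equiv1\pmod{2n}$, a formula of this shape is McNamara's [Mc16]. It is quoted in [Ga14, Rem. 4.4.4] with the sign $(-1)^{n_\alpha}$. For the canonical lifts used here the sign is $(-1)^{n_\alpha-1}$, as the classical case $n=1$ requires.

### 3.4 The GK formula as local $L$-functions

Let $L(s,\pi_v,r_\nu)$ be the Euler factor of the Satake class of $\pi_v$. By (3.3),
$$L(s,\pi_v,r_\nu)=\prod_{O\text{ of weight }\nu}\big(1-a_Oq^{-|O|s}\big)^{-1}.\tag{3.5}$$

**Theorem 3.6.** *If $f\in I(\lambda,\pi_v)$ is $K$-fixed and $\operatorname{Re}\lambda$ is sufficiently dominant, then*
$$\int_Vf(u)\,du=\prod_{\nu\in\Sigma_P\cap-\Sigma_{P_1}}\frac{L(\nu(\lambda),\pi_v,r_\nu)}{L(1+\nu(\lambda),\pi_v,r_\nu)}\cdot f(1).$$

*Proof.* Lemma 3.3 embeds $I(\lambda,\pi_v)$ in $\mathrm{Ind}_B^G\tau_\lambda$. Under this embedding $J_{P_1|P}$ is the restriction of $J_{B_1|B}$, where $B_1=(B\cap M)U_1$. By Fubini's theorem, $J_{B_1|B}$ is the composite of the operators between adjacent Borel subgroups along a minimal gallery from $B$ to $B_1$.

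A $K$-fixed vector is determined by its value at $1$, so Proposition 3.4 applies at each step. Every orbit of roots of $U$ whose negative lies in $V$ appears exactly once. Twisting by $\lambda$ multiplies $a_O$ by $q^{-|O|\nu(\lambda)}$, where $\nu$ is the weight of $O$. Now use (3.5). ∎

## 4. Automorphic $L$-functions and constant terms

### 4.1 Automorphic $L$-functions

The definition of a cover does not require the groups $\overline G_v$ to commute with one another, so we do not assume a tensor product decomposition of $\pi$. The next lemma replaces it.

**Lemma 4.1.** *For $v\notin S_0$, the restriction of $\pi$ to $\overline M_v$ is a Hilbert sum of irreducible representations from finitely many classes. The unramified ones all have the same Satake class.*

*Proof.* The commutator defines a continuous homomorphism from $M(\mathbb A^v)$ to the finite group $\mathrm{Hom}(G(F_v),\mu)$. Hence a small open subgroup $C$ of a maximal compact subgroup of $\overline{M(\mathbb A^v)}$ commutes with $\overline M_v$. Since $\pi$ is admissible, a nonzero $C$-isotypic subspace is an admissible unitary representation of $\overline M_v$. It therefore contains an irreducible $\pi_v$.

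As $\overline M_v$ is normal in $\overline M$, the translates of $\pi_v$ are $\overline M_v$-submodules, and they span a dense subspace of $\pi$. Each is a twist of $\pi_v$ by an element of $\mathrm{Hom}(G(F_v),\mu)$. Such a character is trivial on root groups, hence on every $z_O$. ∎

Let $S\supset S_0$ be a finite set outside which $\pi$ is unramified, and let $\pi_v$ denote any unramified constituent. We define
$$L^S(s,\pi,r_\nu)=\prod_{v\notin S}L(s,\pi_v,r_\nu).$$
Enlarging $S$ affects neither convergence nor meromorphy, and we do so freely.

**Lemma 4.2.** *For $\nu\in\Sigma_P$ there is a Levi subgroup $G_\nu\supset M$ in which $P\cap G_\nu$ is maximal, and such that $L^S(s,\pi,r_\nu)$ is the same for $G$ and for $G_\nu$.*

*Proof.* Use a Weyl- and Galois-invariant inner product to view $\nu$ as a linear form on $\mathfrak a_M$. Let $G_\nu$ be the centralizer of the subtorus of the split centre $A_M$ on which this form vanishes. Its roots outside $M$ are those whose weight is proportional to $\nu$.

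For these roots the elements $z_O$ and, by Lemma 3.1, the integers $n_\alpha$ are the same in both groups. The kind of an orbit is also the same, because the weight of a divisible $O^*$ is twice that of $O$. Now apply (3.3) and (3.5). ∎

**Lemma 4.3.** *The product $L^S(s,\pi,r_\nu)$ converges absolutely for $\operatorname{Re}s\gg0$.*

*Proof.* We may assume that $P$ is maximal. Take $V=U^-$ and $\lambda=s\omega$ in Theorem 3.6. The coefficient is
$$c_v(s)=\prod_O\frac{1-a_Oq^{-|O|(1+\ell(O)s)}}{1-a_Oq^{-|O|\ell(O)s}} .$$
Since $\pi_v$ is unitary, the integral is majorized by the one for the trivial representation of the linear group $M$. That integral converges for $\operatorname{Re}s>s_0$, with $s_0$ independent of $v$. So $c_v$ is holomorphic there.

Let $s_1$ be a zero of the denominator with largest real part. If a factor of the numerator vanished at $s_1$, the denominator would vanish at $s_1+1/\ell(O)$. So $s_1$ is a pole of $c_v$, and $\operatorname{Re}s_1\le s_0$. Thus $|a_O|\le q^{|O|\ell(O)s_0}$ for all $v$ and $O$, which proves the lemma. ∎

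### 4.2 The constant term

*Proof of Main Theorem (A).* The adelic integral converges absolutely [MW95, II.1.6], so it is the limit of the integrals over $V(F_{S'})$ as the finite set $S'\supset S$ grows.

Let $v\in S'\setminus S$ and $u'\in V(F_{S'\setminus\{v\}})$. By divisibility $u'$ commutes with $\overline G_v$. Hence $g\mapsto f(gu')$ is a $G(\mathcal O_v)$-fixed vector in the representation of $\overline G_v$ induced from $\pi_\lambda|_{\overline M_v}$. Apply Theorem 3.6 on each summand in Lemma 4.1. By the bound on $a_O$ just proved, the region of validity in $\lambda$ can be taken independent of $v$.

Thus integration over $V(F_v)$ multiplies $f(u')$ by the ratio of local $L$-factors. Doing this for each $v\in S'\setminus S$ and passing to the limit with Lemma 4.3 gives (A). ∎

For a BD cover and a pure tensor $f$, the remaining integral in (A) is the product of the local intertwining integrals over $S$. If $G$ is split, $P$ is maximal and $\lambda$ is $s$ times the fundamental weight of $\beta$, then $\nu(\lambda)=n_\beta is$ at level $i$. This recovers [Ga14, Thm. 5.2.4].

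## 5. Meromorphic continuation

### 5.1 Pull-back of cuspidal representations

**Lemma 5.1.** *Let $\varphi:M'\to M$ be an $F$-homomorphism of connected reductive groups with finite kernel and normal image, and let $\overline{M'}$ be the pulled-back cover. There is an irreducible unitary genuine cuspidal representation $\pi'$ of $\overline{M'}$ with the following property. For almost all $v$, there are unramified constituents $\pi_v$ and $\pi'_v$ occurring in $\mathrm{Ind}\,\tau$ and $\mathrm{Ind}\,\tau'$, where $\tau'$ is a constituent of $\tau\circ\varphi$.*

*Proof.* Choose a translate $f$ of an automorphic form in $\pi$ with $f(1)\neq0$. Then $f\circ\varphi$ is nonzero, bounded and cuspidal, and it transforms by a unitary character under the archimedean split component. So it lies in the cuspidal $L^2$-space, which is discrete. Choose an irreducible $\pi'$ onto which it has a nonzero projection.

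For almost all $v$, the function $f$ is $K_M$-fixed and $\varphi$ respects the integral models and their splittings. Then some unramified $\pi'_v$ is a quotient of the $\overline{M'_v}$-span of $f$. By Lemma 4.1, $f$ lies in a finite sum of unramified constituents $\pi_v\subset\mathrm{Ind}\,\tau$. So $\pi'_v$ is a subquotient of the $\overline{M'_v}$-span $\mathcal E$ of a $K_M$-fixed vector in one such $\mathrm{Ind}\,\tau$.

Composition with $\varphi$ maps $\mathcal E$ to $\mathrm{Ind}(\tau\circ\varphi)$, and it remains to see that this map is injective. Let $M''$ be the simply connected cover of the product of the simple factors of $M$ not contained in $\varphi(M')$. Let $K''\subset K_M$ be the image of $M''(\mathcal O_v)$. Since $M''(F_v)$ is perfect, $K''$ commutes with the image of $\overline{M'_v}$, so it fixes $\mathcal E$ pointwise. Injectivity now follows from
$$M(F_v)=(B\cap M)(F_v)\,\varphi(M'(F_v))\,K''.\qquad∎$$

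In particular, if $z'$ lies in the covering torus of $M'$ and $\varphi(z')$ is central in $\overline T$, then $\tau'(z')$ and $\tau(\varphi(z'))$ are the same scalar.

### 5.2 Proof of Main Theorem (B)

By Lemma 4.2 we may assume that $P$ is maximal. We argue by induction on $\dim U$, simultaneously for all $F$, $G$, $\overline G$ and $\pi$.

**Step 1: reduction to a simple group.** The parabolic $P$ is proper in exactly one factor $\mathrm{Res}_{F'/F}H$ of $G^{sc}$. Apply Lemma 5.1 to the Levi subgroup of that factor. The numbers $a_O$ for roots in $U$ do not change.

An orbit $O$ at $v$ corresponds to a place $v'\mid v$ of $F'$ and a Frobenius orbit $O'$ of roots of $H$. These have the same kind and the same root groups, and $q_v^{|O|}=q_{v'}^{|O'|}$. By (3.5) we may therefore replace $(F,G)$ by $(F',H)$. By Proposition 2.1 we may assume that the cover is the $n$-fold BD cover attached to $Q$.

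Fix a level $i\ge2$ that occurs, and put
$$\Phi_i=\{\alpha\in\Phi:\ i\mid\ell(\alpha)\}.$$
In Steps 2 and 3 we realize $L^S(s,\pi,r_i)$ on a cover of a group with root system $\Phi_i$. The new unipotent radical is smaller, since it omits level $1$, so the induction hypothesis will apply.

**Step 2: type I.** Here $\ell$ is additive on $\Phi$, so it is an $F$-rational cocharacter of the adjoint group. The connected centralizer $G_i\subset H$ of $\ell(\mu_i)$ is a reductive $F$-subgroup containing $M$, with root system $\Phi_i$. Since $\dim A_M=1$, the parabolic $P\cap G_i$ is maximal. Restrict the cover to $G_i$.

The numbers $x_O$ and $n_\alpha$ at level $i$ are the same for $G_i$ and for $H$. The kind of an orbit can change only from divisible to ordinary. So unless $H$ has type ${}^2A_{2r}$, the function $L^S(s,\pi,r_i)$ is one of the $L$-functions of $(G_i,\pi)$, and it is meromorphic.

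Let $H$ have type ${}^2A_{2r}$, with associated quadratic extension $E/F$ and quadratic character $\eta$. The simple roots outside $M$ are $\alpha_j$ and $\alpha_{2r+1-j}$ for some $j\le r$, and $i=2$. The roots of level $2$ lie in a component of $\Phi_2$ of type $A_{2j-1}$, so their orbits are ordinary for $G_2$. For $H$ they are ordinary at split places. At inert places they are divisible if $|O|=1$ and ordinary if $|O|=2$. In all cases (3.3) gives, for $H$,
$$a_O=\eta_v(\varpi)^{n|O|}\,x_O .$$
The two fundamental weights outside $M$ define a homomorphism $\delta:M\to\mathrm{Res}_{E/F}\mathbb G_m$. For $O$ of level $2$ it sends $y_O(\varpi)$ to $\varpi^{n|O|}\in F_v^\times$. Let $\chi$ be a unitary Hecke character of $E$ extending $\eta$. Then $L^S(s,\pi,r_2)$ is the $L$-function of $(G_2,\pi\otimes(\chi\circ\delta))$, so it is meromorphic.

**Step 3: type II.** Here one simple root $\beta$ lies outside $M$, and $\ell(\alpha)$ is the coefficient of $\beta^\vee$ in $\alpha^\vee$. So $\Phi_i^\vee$ is a closed subsystem of $\Phi^\vee$ of full rank, although $\Phi_i$ need not be closed in $\Phi$. The simple roots of $\Phi_i$ are those of $M$ and one more.

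*The group.* Let $H^*$ and $H'^*$ be the split simply connected groups with root systems $\Phi$ and $\Phi_i$. Let $M^*$ and $M'^*$ be their Levi subgroups with root system $\Phi_M$. The inclusions of cocharacter lattices
$$\mathbb Z\Phi_i^\vee\subset\mathbb Z\Phi^\vee\subset\mathrm{Hom}(\mathbb Z\Phi,\mathbb Z)\subset\mathrm{Hom}(\mathbb Z\Phi_i,\mathbb Z)$$
give central isogenies
$$M'^*\to M^*\to M^*/Z(H^*)\to M'^*/Z(H'^*).$$
The triple $(H,P,M)$ is the twist of its split form by a cocycle with values in $M^*/Z(H^*)$. Twist $H'^*$ by the image of this cocycle. We obtain a simply connected $F$-group $H'$, a maximal parabolic $M'U'$, and a central $F$-isogeny $\varphi:M'\to M$.

*The cover.* The restriction of $Q$ to $\mathbb Z\Phi_i^\vee$ is Weyl- and Galois-invariant. It therefore defines a $\mathbf K_2$-extension of $H'$ and an $n$-fold cover $\overline{H'}$. We claim that the restriction of this extension to $M'$ is isomorphic to the pull-back by $\varphi$ of the extension of $M$.

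By [BD01, Thm. 7.2], $\mathbf K_2$-extensions are classified, compatibly with Baer sums, by Galois-equivariant triples. A triple consists of a quadratic form, an extension of the cocharacter lattice by $\mathbb G_m$, and an identification of that extension over the coroot lattice with the one coming from the simply connected group.

The Baer difference of our two extensions has quadratic form $0$. So it amounts to an extension by $\mathbb G_m$ of $\mathbb Z\Phi_i^\vee/\mathbb Z\Phi_M^\vee\cong\mathbb Z$, on which $\Gamma$ acts trivially. This extension splits by Hilbert's Theorem 90, which proves the claim. Hence the Levi subgroup $\overline{M'}$ of $\overline{H'}$ is the pull-back of $\overline M$, compatibly with the rational splittings. Let $\pi'$ be given by Lemma 5.1.

*The Euler factors.* At almost all $v$ both $H$ and $H'$ split, so every orbit is a single ordinary root. For $\alpha\in\Phi_i$ we have $n_\alpha=n$ in both groups, and in both groups
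$$z_\alpha=\epsilon\big((\varpi,\varpi)_n\big)^{-Q(\alpha^\vee)n(n-1)/2}\;h_\alpha(\varpi)^n .$$
In an $n$-fold cover, the $n$-th power of a lift of $\alpha^\vee(\varpi)$ does not depend on the lift. So $\varphi$ sends the element $z_\alpha$ of $\overline{H'}$ to the element $z_\alpha$ of $\overline H$. By Lemma 5.1 and (3.5), $L^S(s,\pi,r_i)=L^S(s,\pi',r_1)$, which is meromorphic by induction.

**Step 4: level one.** The operator $J_{P^-|P}$ on $I(s\omega,\pi)$ is meromorphic on $\mathbb C$ [MW95, IV.1]. For our BD cover, $\pi$ is a restricted tensor product [Li14], and the local intertwining operators are meromorphic and not identically zero [Li12]. Choose a pure tensor whose local integrals at $S$ do not vanish identically. Then (A) shows that
$$\prod_{i\ge1}\frac{L^S(is,\pi,r_i)}{L^S(1+is,\pi,r_i)}$$
is meromorphic on $\mathbb C$. By Steps 2 and 3, the factors with $i\ge2$ are nonzero meromorphic functions. Hence $R(s)=L^S(s,\pi,r_1)/L^S(1+s,\pi,r_1)$ is meromorphic on $\mathbb C$.

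Starting from the half-plane of Lemma 4.3, the relation $L^S(s,\pi,r_1)=R(s)L^S(1+s,\pi,r_1)$ continues $L^S(s,\pi,r_1)$ to the whole plane, one strip at a time. ∎

## 6. Covers of $\mathrm{SU}_3$

The sign in Lemma 3.2 was chosen to fit a local integral. We now show that reciprocity forces the same sign.

Let $H$ be the quasi-split $\mathrm{SU}_3$ attached to $E/F$, with quadratic character $\eta$. By Proposition 2.1 we may take its cover to be the $n$-fold BD cover. Parametrize $T(\mathbb A)$ by $t(a)=\mathrm{diag}(a,\bar a/a,\bar a^{-1})$, $a\in\mathbb A_E^\times$. For any lift $\bar t(a)$, the element $\bar t(a)^n$ is central in $\overline T$ and independent of the lift.

Let $\gamma_F$ and $\gamma_E$ be the normalized adelic Weil indices for a nontrivial character $\psi$ of $\mathbb A/F$ and for $\psi\circ\mathrm{Tr}$ [We64]. They are trivial on principal ideles and satisfy $\gamma(ab)=\gamma(a)\gamma(b)(a,b)$, where $(\ ,\ )$ is the quadratic Hilbert symbol. Let $\pi$ be an irreducible unitary genuine automorphic representation of $\overline T$, with central character $\omega_\pi$. Put
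$$\chi_\pi(a)=\kappa(a)\,\omega_\pi\big(\bar t(a)^n\big),\qquad\kappa(a)=\begin{cases}1&n\text{ odd},\\\gamma_F(a\bar a)\,\gamma_E(a)&n\text{ even}.\end{cases}$$

**Theorem 6.1.** *The function $\chi_\pi$ is a Hecke character of $E$, and for large $S$*
$$L^S(s,\pi,r_1)=L^S_E(s,\chi_\pi),\qquad L^S(s,\pi,r_2)=L^S_F(s,\eta\cdot\chi_\pi|_{\mathbb A^\times}).$$

*Proof.* The function $\chi_\pi$ is continuous and trivial on $E^\times$. The map $a\mapsto\bar t(a)^n$ fails to be multiplicative by the factor $[t(b),t(a)]^{n(n-1)/2}$, which is $1$ for odd $n$.

Let $n$ be even. We claim that the pairing $D(a,b)=[t(a),t(b)]^{n/2}(a,\bar b)_E$ is trivial. It is a product of local pairings $D_v$, and it is trivial on $E^\times\times E^\times$. At a split place the commutator formula of [BD01] gives $[t(a),t(b)]^{n/2}=(a_1,b_2)(a_2,b_1)$, so $D_v=1$ there. For $a\in E^\times$, the Hecke character $D(a,\cdot)$ is thus trivial at all split places, and hence trivial. Since $E^\times$ is dense in each $E_v^\times$, the claim follows.

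On the other hand,
$$\frac{\kappa(ab)}{\kappa(a)\kappa(b)}=(a\bar a,b\bar b)_F\,(a,b)_E=(a,\bar b)_E .$$
So $\chi_\pi$ is a character.

We next compare $\chi_\pi$ with $a_O$ for a simple orbit $O$ at $v\notin S$. Let $a$ be the corresponding uniformizer of $E_v$, namely $(\varpi,1)$, $(1,\varpi)$ or $\varpi$. For odd $n$ we have $\bar t(a)^n=z_O$, so $\chi_\pi(a)=x_O=a_O$. For even $n$ we have $\bar t(a)^n=(\varpi,-1)_v\,z_O$, and there are two cases.

- If $v$ splits, then $\kappa(a)=\gamma_{F_v}(\varpi)^2=(\varpi,-1)_v$. So $\chi_\pi(a)=x_O=a_O$.
- If $v$ is inert, then $\kappa(a)=\gamma_{E_v}(\varpi)$ is the normalized quadratic Gauss sum of $\mathbb F_{q^2}$. By the Hasse–Davenport relation it equals $-(\varpi,-1)_v$. So $\chi_\pi(a)=-x_O=a_O$.

This proves the first identity. By Lemma 3.2 and (3.3), the highest root has $a_O=\eta_v(\varpi)\chi_\pi(\varpi)$ at both kinds of places. This proves the second. ∎

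A Hecke character of $E$ is determined by its components at almost all split places. So, given Gao's parameters at the split places, ours are the only parameters at almost all inert places that fit together with them into a Hecke character.

**Corollary 6.2.** *Normalize $\pi$ to be trivial on the archimedean split component. In $\operatorname{Re}s>0$, the Eisenstein series attached to $I(s\omega,\pi)$ have exactly the following poles:*

- *$s=1$, when $\chi_\pi=1$;*
- *$s=\tfrac12$, when $\chi_\pi|_{\mathbb A^\times}=\eta$ and $L_E(\tfrac12,\chi_\pi)\ne0$.*

*Proof.* The poles are those of $J_{P^-|P}$ [MW95, IV.1]. Since $\pi$ is unitary, the local integrals converge absolutely for $\operatorname{Re}s>0$. They define nonzero operators there, as one sees on sections supported in the open cell. By (A) and Theorem 6.1, the poles are those of
$$\frac{L^S_E(s,\chi_\pi)\,L_F^S(2s,\eta\chi_\pi)}{L^S_E(1+s,\chi_\pi)\,L_F^S(1+2s,\eta\chi_\pi)} .$$
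The denominator is holomorphic and nonzero in this region, and the poles of the numerator are as stated. ∎

## 7. Discussions

Let $G$ be quasi-split and let $P$ be a Borel subgroup. Lemma 4.2 and Step 1 of §5.2 reduce every $L^S(s,\pi,r_\nu)$ to a cover of $\mathrm{SL}_2$ or $\mathrm{SU}_3$. By [Ga14, §5.3] and Theorem 6.1, it is then a partial Hecke $L$-function, and its completion satisfies a functional equation.

For other parabolic subgroups we have not proved a functional equation for the individual $L$-functions, and we have not defined local factors at the places in $S$. In the present generality this would include the corresponding problem for non-generic cusp forms on linear groups.

Finally, we normalized the Satake classes directly, modulo the centre of the dual group. At split places they agree with those of [Ga14]. We have not compared them with the parametrization of [We18] at non-split places. Theorem 6.1 gives a condition that any such comparison must meet.
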